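\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ov}{\overline}
\newcommand{\num}{\underline}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ext}{\mathrm{ext}}

\title{$\Pi_2$-Rules with Hypotheses and the Decision Problem for Free and Finitely Presented Heyting Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
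\maketitle

\begin{abstract}
We determine the quantifier level at which free and finitely presented Heyting algebras become undecidable. Admissibility of $\Pi_2$-rules in intuitionistic logic is shown to be undecidable once the bound variables may be constrained by one hypothesis. Hence the $\forall\exists$-theory of the free Heyting algebra of countable rank is undecidable, and the same holds for the Lindenbaum algebras of $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{GL}$, $\mathsf{Grz}$ and Heyting arithmetic. In contrast, the existential theory of finitely presented Heyting algebras is uniformly decidable, and is NEXPTIME-complete. Finally, such an algebra either has finite width and a decidable first-order theory, or has an undecidable $\forall\exists$-theory, and one can compute which is the case.
\end{abstract}

\section{Introduction}

Questions about admissible rules are questions about free algebras. A standard rule is admissible in the intuitionistic calculus $\IPC$ when the corresponding quasi-identity holds in the free Heyting algebra $\F(\omega)$ of countable rank. Rybakov's solution of Friedman's problem decides the universal theory of this algebra, even with constants for the generators \cite{Ryb92,Ryb97}. The full first-order theory of free Heyting algebras, on the other hand, has long been known to be undecidable \cite{Ryb85,Idz}.

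Between these results lie the $\forall\exists$-sentences, which give the logical form of non-standard rules such as those of Gabbay \cite{Gab} and of Takeuti and Titani \cite{TT}. Methods for recognizing admissible $\Pi_2$-rules were introduced in \cite{BCGL}. Almeida and Ghilardi \cite{AG} then obtained an algorithm for a class of logics including $\IPC$, $\mathsf{GL}$ and $\mathsf{Grz}$, and asked about more complex rules and the associated decision problems for free algebras. Their rules are special $\forall\exists$-sentences, in which the existential quantifier governs only inequations. It is natural to ask whether decidability extends to the whole $\forall\exists$-theory. One can also ask what happens with finitely many generators and relations, where Rybakov's theorem does not cover even the universal theory. To our knowledge neither question had been settled.

In this paper we answer both. For the negative part we find a single term which defines arbitrary finite relations on a quotient of the algebra. It rests on the fact that many implications are join-prime, a fact familiar from Prucnal's substitutions \cite{Pru} and from Visser's rules \cite{Iem}. We then run Minsky machines along the Rieger--Nishimura ladder, in the tradition of \cite{Cha,CZ}. For the positive part we use sets of types closed under adding roots, as in the work of Rybakov \cite{Ryb97} and Ghilardi \cite{Ghi}. The new difficulty is that there are no fresh variables with which to keep apart the points witnessing inequations. A similar difficulty arises for negative set constraints \cite{AKW,CP}. We overcome it by proving that the points of a given type either leave room for large antichains or form a ladder, and that ladders can be shortened.

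Section~\ref{sec:rules} introduces the rules and states the main results. Section~\ref{sec:coding} develops the coding of relations, which is used in Section~\ref{sec:undec} to prove a general undecidability theorem. Section~\ref{sec:apps} applies this theorem to logical systems. Section~\ref{sec:models} contains the combinatorics of reduced models, and Section~\ref{sec:exist} the decision procedure. Section~\ref{sec:dich} classifies the finitely presented algebras, and Section~\ref{sec:concl} discusses what is left open. One technical verification is placed in the Appendix.

\section{Admissibility of $\Pi_2$-Rules with Hypotheses}\label{sec:rules}

We identify propositional formulas with terms, and write $\ov p,\ov q,\dots$ for tuples. For an intermediate or normal modal logic $L$, we denote by $\F_L(\omega)$ its Lindenbaum algebra on countably many variables. We write $\F(\kappa)$ for the free Heyting algebra of rank $\kappa$. A Heyting algebra has the \emph{disjunction property} if $x\vee y=\top$ implies $x=\top$ or $y=\top$. For background we refer to \cite{CZ}.

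\begin{definition}
A \emph{$\Pi_2$-rule with a hypothesis}, briefly a \emph{conditional rule}, is an expression
\[
\frac{\forall\ov p\,\bigl(\alpha(\ov p,\ov q)\Rightarrow\beta(\ov p,\ov q)\bigr)}{\delta(\ov q)}
\]
where $\alpha,\beta,\delta$ are formulas. It \emph{holds} in an algebra if the algebra satisfies
\[
\forall\ov q\,\bigl(\forall\ov p\,(\alpha=\top\Rightarrow\beta=\top)\Rightarrow\delta=\top\bigr),
\]
whose prenex form is a $\forall\exists$-sentence. It is \emph{admissible} in $L$ if it holds in $\F_L(\omega)$.
\end{definition}

Thus the rule yields $\delta(\ov\xi)$ provided that $\beta(\ov\phi,\ov\xi)$ is a theorem whenever $\alpha(\ov\phi,\ov\xi)$ is. For $\IPC$ this proviso is decidable, being an instance of admissibility with parameters \cite{Ryb92}. So each single application of the rule can be checked effectively.

\begin{example}
If $\alpha=\top$, the proviso says that $\beta(\ov p,\ov\xi)$ is a theorem for fresh variables $\ov p$. We recover the $\Pi_2$-rules of \cite{AG} and their notion of admissibility, which is decidable for $\IPC$. If moreover $\ov p$ is empty, we get the standard rules.
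\end{example}

\begin{example}
Over $\IPC$, the premise
\[
\forall p_1,p_2\,\bigl((q\to p_1\vee p_2)\Rightarrow(q\to p_1)\vee(q\to p_2)\bigr)
\]
says that the theory axiomatized by $q$ has the disjunction property. Here $\Rightarrow$ expresses preservation of theoremhood. If it expressed derivability, the deduction theorem would give back an ordinary $\Pi_2$-rule.
\end{example}

Let $f(x,y)=(x\to y,\;x\vee y)$, and define formulas $a_n,b_n$ in two variables $a,b$ by
\[
(a_0,b_0)=(a,b),\qquad (a_{n+1},b_{n+1})=f(a_n,b_n).
\]
They do not contain $\bot$, and $b_n\le b_{n+1}$ holds in every Heyting algebra.

\begin{definition}
An intermediate logic has \emph{long ladders} if it proves none of the formulas $b_{n+1}\to b_n$.
\end{definition}

\begin{example}\label{ex:ladder}
The Rieger--Nishimura ladder has points $w_0,w_1,\dots$, with $w_m<w_n$ iff $m\ge n+2$. Interpret $a$ as $\{w_0\}$ and $b$ as $\emptyset$. By induction, $a_n=\up w_n$ and $b_n=\{w_0,\dots,w_{n-1}\}$. So $\IPC$ has long ladders. So do the Gabbay--de Jongh logics of finite trees of branching at most $m$, for $m\ge2$ \cite{GdJ}, because the ladder has branching two. By Jankov's theorem \cite{Jan}, every logic contained in $\mathsf{KC}=\IPC+\neg p\vee\neg\neg p$ has the same $\bot$-free theorems as $\IPC$, and therefore has long ladders. This covers the logics of Kreisel--Putnam and of Scott.
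\end{example}

A finitely presented Heyting algebra has the form $\F(\ov c)/\theta$: it is generated by a finite tuple $\ov c$, subject to one relation $\theta(\ov c)=\top$. A Heyting algebra has \emph{finite width} if for some $m$ it validates
\[
bw_m=\bigvee_{i=0}^m\Bigl(p_i\to\bigvee_{j\ne i}p_j\Bigr).
\]
We can now state our three main results.

\begin{theorem}\label{thm:A}
Admissibility of conditional rules is $\Pi^0_1$-complete for $\IPC$. It is undecidable for every intermediate logic with the disjunction property and long ladders, and for $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{GL}$ and $\mathsf{Grz}$. It is also undecidable whether a conditional rule holds in the Lindenbaum algebra of sentences of Heyting arithmetic. In particular, all the corresponding algebras have undecidable $\forall\exists$-theories.
\end{theorem}

\begin{theorem}\label{thm:B}
The following problem is NEXPTIME-complete: given $\ov c$, a formula $\theta(\ov c)$ and an existential sentence with constants $\ov c$, decide whether the sentence holds in $\F(\ov c)/\theta$.
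\end{theorem}

\begin{theorem}\label{thm:C}
Let $\A$ be a finitely presented Heyting algebra.
\begin{enumerate}
\item If $\A$ has finite width, then its first-order theory is decidable.
\item Otherwise its $\forall\exists$-theory is $\Pi^0_1$-complete, and so is the set of conditional rules holding in it.
\end{enumerate}
It is decidable from a presentation which case occurs.
\end{theorem}

For free algebras this gives a complete answer by quantifier level. The case $\kappa=\omega$, $m=1$ is Rybakov's theorem.

\begin{corollary}\label{cor:free}
For $\kappa\le\omega$ and $m\ge1$, the $\Pi_m$-theory of $\F(\kappa)$ is decidable if and only if $m=1$ or $\kappa\le1$.
\end{corollary}

\section{Coding Finite Relations}\label{sec:coding}

For an element $r$ of a Heyting algebra, write $x\equiv_r y$ if $r\wedge x=r\wedge y$. This is a congruence, and we extend it to tuples componentwise. Given parameters $\ov z=(r,u,s_1,\dots,s_k,s_1',\dots,s_k')$, put
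\[
\pi(x_1,\dots,x_k)\;=\;u\to\bigwedge_{i=1}^k\Bigl[\bigl((r\to x_i)\to s_i\bigr)\wedge\bigl((r\to x_i)\vee s_i'\bigr)\Bigr].
\]
Clearly $\ov x\equiv_r\ov y$ implies $\pi(\ov x)=\pi(\ov y)$.

\begin{definition}
A tuple $\ov z$ in a Heyting algebra $\HH$ is a \emph{$k$-coding} if, for all $m\ge1$ and all $k$-tuples $\ov x,\ov y_1,\dots,\ov y_m$ in $\HH$,
\[
\pi(\ov x)\le\pi(\ov y_1)\vee\dots\vee\pi(\ov y_m)\quad\text{implies}\quad\ov x\equiv_r\ov y_j\text{ for some }j.
\]
\end{definition}

Given a $k$-coding, every nonempty finite $k$-ary relation on $\HH/{\equiv_r}$ is defined by the inequality $\pi(\ov x)\le q$, for a suitable $q$. We give two sources of codings.

\begin{lemma}\label{lem:dp}
Let $L$ be a consistent intermediate logic with the disjunction property. Let $w,u,s_1,\dots,s_k,s'_1,\dots,s'_k$ be distinct variables, and let $r$ be their conjunction. Then $\ov z$ is a $k$-coding in $\F_L(\omega)$.
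\end{lemma}

\begin{proof}
First we show that $v\to\phi$ is join-prime whenever $v$ is a variable. Let $\sigma$ send $v$ to $v\wedge\phi(\top/v)$ and fix the other variables. Then $\sigma(v\to\phi)$ is a theorem, and $v\to\phi$ implies $\chi\leftrightarrow\sigma\chi$ for every $\chi$. If $(v\to\phi)\le\chi_1\vee\chi_2$, then $\sigma\chi_1\vee\sigma\chi_2$ is a theorem. Hence some $\sigma\chi_j$ is a theorem, and $(v\to\phi)\le\chi_j$.

In particular $\pi(\ov x)$ is join-prime, so it suffices to derive $\ov x\equiv_r\ov y$ from $\pi(\ov x)\le\pi(\ov y)$. Replacing the variables of $r$ by $\top$ does not change a formula modulo $\equiv_r$. We may therefore assume that they do not occur in $\ov x,\ov y$.

Fix $i$. In $\pi(\ov x)\le\pi(\ov y)$, substitute $w\vee(w\to x_i)$ for $s_i$, and $\top$ for all other variables of $r$ except $w$. Then $r$ becomes $w$ and $\pi(\ov x)$ becomes $\top$, so that
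\[
(w\to y_i)\le w\vee(w\to x_i).
\]
The left side is join-prime. It is not below $w$, as one sees by substituting $\bot$ for $w$. So it is below $w\to x_i$, and substituting $\top$ for $w$ gives $y_i\le x_i$.

Now substitute instead $w$ for $s_i'$, and $\top$ for all other variables of $r$ except $w$. We get $(w\to x_i)\le w\vee(w\to y_i)$, and $x_i\le y_i$ follows in the same way.
\end{proof}

The second source does not use substitutions. It relies on Visser's rules in their multiple-conclusion form \cite{Iem,Jer}.

\begin{definition}
A Heyting algebra is a \emph{Visser algebra} if the following holds for all $n\ge0$ and $m\ge1$: whenever an element $\lambda=\bigwedge_{i=1}^n(\phi_i\to\psi_i)$ is below $\chi_1\vee\dots\vee\chi_m$, it is below some $\phi_i$ or some $\chi_j$.
\end{definition}

The case $n=0$ is the disjunction property.

\begin{lemma}\label{lem:visser}
In a Visser algebra, let $e_0,e_1,\dots,e_k,e_1',\dots,e_k'$ be nonzero elements which are pairwise disjoint and disjoint from $r$. Then $r$, together with
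\[
u=\neg e_0,\qquad s_i=\neg e_i\vee\neg r,\qquad s_i'=\neg e_i',
\]
is a $k$-coding.
\end{lemma}

\begin{proof}
The element $\pi(\ov x)$ is an implication. It is not below its antecedent $\neg e_0$, because $\bot\ne e_0\le\pi(\ov x)$. So it is join-prime, and we may again assume $\pi(\ov x)\le\pi(\ov y)$. Let $E$ be the set of the given nonzero elements. For $e\in E$, let $\nu(e)$ be the meet of the negations of the other members of $E$.

Fix $i$ and put
\[
\lambda=\nu(e_i)\wedge\bigl((r\to x_i)\to s_i\bigr)\wedge(r\to y_i).
\]
We have $e_i\le\lambda$ and $r\wedge y_i\le\lambda$. Also $\lambda\le u\wedge\pi(\ov x)\le u\wedge\pi(\ov y)$, whence $\lambda\le s_i=\neg e_i\vee\neg r$. Now $\lambda$ is a meet of implications, whose antecedents are the members of $E\setminus\{e_i\}$, $r\to x_i$ and $r$. Since $\bot\neq e_i\le\lambda$, it is not below $r$, $\neg e_i$ or a member of $E\setminus\{e_i\}$. So it is below $r\to x_i$ or below $\neg r$. In both cases $r\wedge y_i\le x_i$.

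Next put $\lambda'=\nu(e_i')\wedge(r\to x_i)$. We have $e_i'\le\lambda'$ and $r\wedge x_i\le\lambda'$. Also $\lambda'\le u\wedge\pi(\ov x)$, whence $\lambda'\le(r\to y_i)\vee\neg e_i'$. Since $\bot\ne e_i'\le\lambda'$, the only possibility is $\lambda'\le r\to y_i$. Thus $r\wedge x_i\le y_i$.
\end{proof}

We recognize Visser algebras by the usual semantic argument.

\begin{lemma}\label{lem:roots}
Let $Q$ be a preordered set such that for every finite nonempty $Z\subseteq Q$ there is $x\in Q$ with $\up x=\up Z\cup\{x\}$. Then every subalgebra of the Heyting algebra of upsets of $Q$ is a Visser algebra.
\end{lemma}

\begin{proof}
Suppose that $\lambda=\bigwedge_i(\phi_i\to\psi_i)$ is contained in no $\phi_i$ and no $\chi_j$. For each of these sets choose a point of $\lambda$ outside it. Let $Z$ be the set of chosen points, and take $x$ as in the hypothesis. Then $x$ lies in no $\phi_i$ and no $\chi_j$. Since $\up Z\subseteq\lambda$, it follows that $x\in\lambda$. Hence $\lambda\not\le\bigvee_j\chi_j$.
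\end{proof}

\section{Undecidability of Conditional Rules}\label{sec:undec}

\begin{definition}
A Heyting algebra is \emph{expressive} if it has the disjunction property and, for every $N$, contains a $10$-coding $\ov z$ and elements $a,b$ such that
\begin{equation}\label{eq:ladder}
r\wedge b_{n+1}\not\le b_n\qquad\text{for all }n<N.
\end{equation}
\end{definition}

Recall that an interval $[o,d]$ of a Heyting algebra is again a Heyting algebra, with implication $d\wedge(x\to y)$.

We use deterministic two-counter machines. State $0$ is rejecting, state $1$ is accepting, and neither has an instruction. Every other state $j$ has one instruction, of one of two forms:
\begin{itemize}
\item increment counter $h$ and go to $j'$;
\item if counter $h$ is zero go to $j'$, and otherwise decrement it and go to $j''$.
\end{itemize}
A machine starts in state $2$ with both counters zero. The sets of accepting and of rejecting machines are effectively inseparable \cite{Min,Rog}. So no set separating them is decidable, and every recursively enumerable set separating them is $\Sigma^0_1$-complete.

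\begin{theorem}\label{thm:key}
From a machine $M$ one can compute a conditional rule $\rho_M$, whose number of variables does not depend on $M$, such that:
\begin{enumerate}
\item if $M$ rejects, then $\rho_M$ holds in every Heyting algebra;
\item if $M$ accepts, then $\rho_M$ fails in every Heyting algebra having an expressive interval.
\end{enumerate}
\end{theorem}

\begin{proof}
We describe a stage of the computation by its \emph{record} $(j,m_1,n_1,m_2,n_2)$. Here $j$ is the state, and $m_h,n_h$ count the increments and decrements of counter $h$ so far. Thus $n_h\le m_h$, with equality exactly when counter $h$ is zero. Let $I=(2,0,0,0,0)$ and $O=(0,0,0,0,0)$.

The \emph{numeral} $\num n$ is the pair $(a_n,b_n)$. For a record $R$, let $\num R$ be the $10$-tuple formed by its five numerals. For tuples of equal length, $\ov x\doteq\ov y$ abbreviates $\bigwedge_i(x_i\leftrightarrow y_i)$. For pairs, $(x,x')\prec(y,y')$ abbreviates $x\vee x'\to y'$. So $\num m\prec\num n$ is the formula $b_{m+1}\to b_n$, which is a theorem if $m<n$. If \eqref{eq:ladder} holds and $m,n<N$, then
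\begin{equation}\label{eq:tests}
r\le(\num m\doteq\num n)\iff m=n,\qquad r\le(\num m\prec\num n)\iff m<n.
\end{equation}

Let $\ov x=(X_0,\dots,X_4)$ consist of five pairs of variables, and let $\ov y$ be another $10$-tuple of variables. We define a set of \emph{step formulas} $\epsilon(\ov x,\ov y,a,b)$. An instruction at $j$ which increments the first counter contributes
\[
(X_0\doteq\num j)\wedge\bigl(\ov y\doteq(\num{j'},f(X_1),X_2,X_3,X_4)\bigr).
\]
An instruction at $j$ which tests the first counter contributes the two formulas
\begin{gather*}
(X_0\doteq\num j)\wedge(X_2\doteq X_1)\wedge\bigl(\ov y\doteq(\num{j'},X_1,X_2,X_3,X_4)\bigr),\\
(X_0\doteq\num j)\wedge(X_2\prec X_1)\wedge\bigl(\ov y\doteq(\num{j''},X_1,f(X_2),X_3,X_4)\bigr).
\end{gather*}
The second counter is treated likewise, using $X_3,X_4$. The rejecting state contributes $(X_0\doteq\num0)\wedge(\ov y\doteq\num O)$.

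Let $\rho$ be the conditional rule with bound variables $\ov x,\ov y$, free variables $\ov z,a,b,q$, and
\begin{align*}
\alpha&=\bigl(r\to(\ov y\doteq\num I)\bigr)\vee\bigvee_\epsilon\bigl((\pi(\ov x)\to q)\wedge(r\to\epsilon)\bigr),\\
\beta&=\pi(\ov y)\to q,\\
\delta&=\pi(\num O)\to q.
\end{align*}

\emph{Suppose that $M$ rejects.} Take any Heyting algebra and any values of the free variables satisfying the premise of $\rho$. Choosing $\ov y=\num I$ gives $\pi(\num I)\le q$. If $R'$ follows $R$ in the computation, then some step formula has value $\top$ at $\ov x=\num R$, $\ov y=\num{R'}$. So $\pi(\num R)\le q$ implies $\pi(\num{R'})\le q$. By induction this inequality holds for the last record. The step formula of the rejecting state then gives $\pi(\num O)\le q$. Thus $\rho$ holds.

\emph{Suppose that $M$ accepts}, with records $R_0=I,R_1,\dots,R_l$, and let $\HH$ be expressive. Let $N$ exceed all states and all numbers in these records. Choose a $10$-coding and $a,b$ satisfying \eqref{eq:ladder}, and put $q=\bigvee_i\pi(\num{R_i})$. No $R_i$ has state $0$. By \eqref{eq:tests} and the coding property, $\delta\ne\top$.

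To verify the premise, let $\ov x,\ov y$ be any tuples in $\HH$ with $\alpha=\top$. One disjunct of $\alpha$ then equals $\top$. If it is the first, then $\ov y\equiv_r\num I$, so $\beta=\top$. Otherwise $\pi(\ov x)\le q$ and $r\le\epsilon(\ov x,\ov y)$ for some $\epsilon$. The coding property gives $\ov x\equiv_r\num{R_i}$ for some $i$, so $r\le\epsilon(\num{R_i},\ov y)$. By \eqref{eq:tests}, the formula $\epsilon$ belongs to the state of $R_i$, and its test, if it has one, is true of $R_i$. Hence $i<l$ and $\ov y\equiv_r\num{R_{i+1}}$, so again $\beta=\top$. Thus $\rho$ fails in $\HH$.

It remains to pass to intervals. Take new variables $o,d$. For a formula $\phi$, let $\phi'$ result from replacing $\bot$ by $o$ and each variable $v$ by $v\vee o$, and let $\phi^*=d\to\phi'$. For any elements $o,d$ of a Heyting algebra, $x\mapsto x\wedge d$ is a homomorphism from $[o,\top]$ onto $[o\wedge d,d]$. So $\phi^*(\ov x)=\top$ iff $\phi$ takes the top value of $[o\wedge d,d]$ at the elements $(x_i\vee o)\wedge d$, and every element of this interval has that form. Let $\rho_M$ be given by $\alpha^*,\beta^*,\delta^*$, with $o,d$ free. Then $\rho_M$ holds in an algebra iff $\rho$ holds in all its intervals. Both claims follow.
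\end{proof}

\begin{corollary}\label{cor:key}
If $\HH$ has an expressive interval, then the set of conditional rules holding in $\HH$ is undecidable. If this set is $\Pi^0_1$, then it is $\Pi^0_1$-complete.
\end{corollary}

\section{Applications}\label{sec:apps}

The three applications below together prove Theorem~\ref{thm:A}.

\subsection*{Intermediate Logics}

Let $L$ have the disjunction property and long ladders. Take the $10$-coding of Lemma~\ref{lem:dp}, and let $a,b$ be two further variables. If $r\wedge b_{n+1}\le b_n$, then substituting $\top$ for the variables of $r$ shows that $L$ proves $b_{n+1}\to b_n$, which is excluded. So $\F_L(\omega)$ is expressive, and Corollary~\ref{cor:key} applies.

For $L=\IPC$ the premise of each instance of a conditional rule is decidable \cite{Ryb92}. Admissibility is therefore $\Pi^0_1$, and hence $\Pi^0_1$-complete.

\subsection*{Heyting Arithmetic}

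\begin{lemma}\label{lem:generic}
A Visser algebra which validates only the theorems of $\IPC$ is expressive.
\end{lemma}

\begin{proof}
Take variables $c_1,\dots,c_5,a,b$. There are $32$ conjunctions containing exactly one of $c_i,\neg c_i$ for each $i$. Choose one as $r$, and $21$ others as $e_0,\dots,e_{10},e'_1,\dots,e'_{10}$. They are pairwise disjoint under every valuation. The negations of the $21$ formulas, and the formulas $r\wedge b_{n+1}\to b_n$ for $n<N$, are not theorems of $\IPC$. Hence neither is their disjunction, so some valuation in the algebra gives none of them the value $\top$. Now apply Lemma~\ref{lem:visser}.
\end{proof}

The Lindenbaum algebra of Heyting arithmetic has the disjunction property, and by de Jongh's theorem it validates only $\IPC$ \cite{Smo}. For $\lambda=\bigwedge_i(\phi_i\to\psi_i)$, the rule
\[
\lambda\to\textstyle\bigvee_j\chi_j\;\big/\;\bigvee_i(\lambda\to\phi_i)\vee\bigvee_j(\lambda\to\chi_j)
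\]
is admissible in $\IPC$ \cite{Iem}. Visser proved that Heyting arithmetic and $\IPC$ have the same admissible propositional rules \cite{Vis}. So this Lindenbaum algebra is a Visser algebra, and it is expressive by Lemma~\ref{lem:generic}.

\subsection*{Transitive Modal Logics}

Let $L$ be $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{GL}$ or $\mathsf{Grz}$. Start with a disjoint union of finite models of $L$ which together refute all its non-theorems. Repeat $\omega$ times the operation of adding a new point immediately below each finite set of points. The new points are irreflexive for $\mathsf{GL}$ and reflexive otherwise, and their valuation is arbitrary. The result is a model of $L$ whose algebra of definable sets is $\F_L(\omega)$.

Put $\boxdot x=x\wedge\Box x$. The elements $\boxdot x$ form a Heyting algebra $\HH$ of upsets of this model, with implication $\boxdot(x\to y)$. It is a Visser algebra by Lemma~\ref{lem:roots}. It validates only $\IPC$, because the G\"odel translation using $\boxdot$ is faithful for $L$ \cite{CZ}. So $\HH$ is expressive. A conditional rule holds in $\HH$ iff its G\"odel translation holds in $\F_L(\omega)$. This completes the proof of Theorem~\ref{thm:A}.

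\section{Reduced Models}\label{sec:models}

Fix disjoint finite tuples $\ov c$ of \emph{generators} and $\ov p$ of \emph{unknowns}. Fix also a finite set $\Sigma$ of formulas in these variables which contains them and is closed under subformulas.

A \emph{model} is a possibly empty poset, with a persistent valuation of $\ov c,\ov p$, in which every \emph{cone} $\up x$ is finite. We say that $x$ \emph{sees} $y$ if $x\le y$, and put $S(x)=\up x\setminus\{x\}$. The \emph{type} $\tp(x)$ is the set of formulas of $\Sigma$ true at $x$. A \emph{$t$-point} is a point of type $t$. The \emph{colour} $\col(x)$ is the set of generators true at $x$.

\begin{definition}
A model is \emph{reduced} if there are no distinct points $x,y$ of the same colour with $S(x)=S(y)$ or $S(x)=\up y$.
\end{definition}

This condition ignores the unknowns, and for that reason it is not preserved by filtration. It is inherited by upsets.

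For $I\subseteq\Sigma$ and a set $v\subseteq I$ of variables, define $\ext(I,v)\subseteq\Sigma$ by recursion. A variable belongs to it iff it belongs to $v$. The connectives $\bot,\top,\wedge,\vee$ are evaluated classically. An implication belongs to it iff it belongs to $I$ and is classically true in $\ext(I,v)$. If $v$ is the set of variables true at a point $x$, then
\begin{equation}\label{eq:ext}
\tp(x)=\ext\Bigl(\bigcap_{y>x}\tp(y),\,v\Bigr),
\end{equation}
where the empty intersection is $\Sigma$.

\begin{lemma}\label{lem:types}
Let $t$ be a type occurring in a model $M$, and let $V$ be a finite model all of whose types contain $t$. Suppose that $t$ occurs in $V$, or that every type of $M$ properly containing $t$ occurs in $V$. Then a root added below $V$, forcing exactly the variables in $t$, has type $t$.
\end{lemma}

\begin{proof}
We use induction on formulas; only $\phi\to\psi$ needs attention. If it belongs to $t$, then it holds throughout $V$, and by the induction hypothesis it holds at the root. If it does not, then some type $t'\supseteq t$ of $M$ contains $\phi$ but not $\psi$. If $t'=t$, the root refutes $\phi\to\psi$ by the induction hypothesis. Otherwise $V$ has a point of type $t$ or $t'$, and that point refutes it.
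\end{proof}

In particular $\ext(t,v)=t$ when $v$ is the set of variables in a type $t$.

\subsection{Sites and Ladders}

Let $P$ be a reduced model and $t$ a type. Let $P_t$ and $P_t^+$ be the upsets of points whose types contain $t$, respectively properly contain $t$.

\begin{definition}
Let $T\subseteq P_t$ be a finite upset. A \emph{site} of $T$ (for $t$) is an upset $V\subseteq T$ which contains a $t$-point and is not of the form $S(y)$ or $\up y$ for a $t$-point $y\in T$.
\end{definition}

Sites are the places where a new $t$-point can be attached to $T$. The following observation supplies them.
\begin{quote}
$(*)$ If a $t$-point $z$ is minimal in $T$, then every upset $V$ with $\up z\subsetneq V\subseteq T$ is a site of $T$. There are at least $|T\setminus\up z|$ such upsets.
\end{quote}
Indeed, by minimality $z\notin S(y)$ for $y\in T$, and $z\in\up y$ only for $y=z$. For the count, add the points of $T\setminus\up z$ one at a time, from the top down.

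Suppose now that $P$ is finite. List its $t$-points as $z_1,\dots,z_\ell$ in order of nondecreasing cone size, and put
\[
T_i=P_t^+\cup\{z_1,\dots,z_i\}\qquad(0\le i\le\ell).
\]
Each $T_i$ is an upset, and $z_i$ is minimal in it.

\begin{lemma}\label{lem:ladder}
Suppose that $\ell\ge7$ and that $T_6$ has at most two sites. Then:
\begin{enumerate}
\item[(a)] $S(z_j)=T_{j-2}$ for $6\le j<\ell$;
\item[(b)] every $z_j$ sees all but at most three points of $T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g_i=|T_i\setminus\up z_i|=|T_{i-1}\setminus S(z_i)|$. Since cone sizes do not decrease, $g_{i+1}\le g_i+1$.

First, $g_i\ge1$ for $i<\ell$. Otherwise $T_i=\up z_i$, and $S(z_{i+1})$ is an upset of $\up z_i$ omitting at most one point. It is then $\up z_i$ or $S(z_i)$, contrary to reducedness.

In passing from $T_{i-1}$ to $T_i$, at most one site is lost, namely $S(z_i)$. By $(*)$ at least $g_i$ new sites appear. Hence $\sum_{i=1}^6(g_i-1)\le2$. It follows that $g_1,\dots,g_6\le3$, and that $g_i=g_{i+1}=1$ for some $i\in\{1,3,5\}$.

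Consider any $i$ with $g_i=g_{i+1}=1$. Then $|S(z_{i+1})|=|T_i|-1=|\up z_i|$. If $z_i\in S(z_{i+1})$, we would get $S(z_{i+1})=\up z_i$. Therefore $S(z_{i+1})=T_{i-1}$.

Suppose further that $i+2\le\ell$ and $g_{i+2}=2$. Then $z_{i+2}$ and $z_{i+1}$ have cones of equal size, so $S(z_{i+2})$ is a subset of $T_i$ of size $|\up z_i|$. The same argument gives $S(z_{i+2})=T_{i-1}=S(z_{i+1})$, a contradiction. So $g_{i+2}\le1$, with equality if $i+2<\ell$. By induction we obtain (a), and also $g_j\le1$ for all $j\ge6$, which completes (b).
\end{proof}

A ladder can be shortened at any place where the rest of the model is attached to it uniformly. The proof of the next lemma is in the Appendix.

\begin{lemma}\label{lem:pump}
Suppose that (a) holds and that $8\le k\le\ell-7$. Suppose that every point outside $T_{\ell-1}$ sees either all or none of $z_{k-2},\dots,z_{k+2}$. Delete the point $z_k$ and the relation $z_{k+1}<z_{k-1}$. The result is a reduced model in which every remaining point keeps its type.
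\end{lemma}

\subsection{The Small Model Property}

\begin{theorem}\label{thm:small}
Let $M$ be a finite reduced model, $\T$ its set of types and $n=|\T|$. There is a reduced model with $O(n^3)$ points whose set of types is exactly $\T$.
\end{theorem}

\begin{proof}
Call a pair $(P,\W)$ a \emph{core} if $P$ is a finite reduced model, $\W\subseteq\T$, and:
\begin{enumerate}
\item[(i)] the types of $P$ are exactly the members of $\T$ not properly contained in a member of $\W$;
\item[(ii)] for each $t\in\W$, at least three minimal points of $P$ have type $t$.
\end{enumerate}
These conditions make $\W$ an antichain under inclusion. The pair $(M,\emptyset)$ is a core. Choose a core with $|P|$ least. We shall bound $|P|$ and then restore the missing types. Call a type \emph{large} if at least ten points of $P$ have it.

\medskip\noindent\emph{Step 1: Lemma~\ref{lem:ladder} applies to every large type $t$.}
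Suppose that $T_6$ has three sites. Delete $z_7,\dots,z_\ell$ and all points whose types are properly contained in $t$. What remains is an upset of $P$. For each of the three sites $V$, add a new minimal point $x$ with $S(x)=V$. By Lemma~\ref{lem:types} it can be given type $t$.

The new model is reduced. Indeed, a remaining old point $y$ with $S(y)=V$ or $\up y=V$ would see a $t$-point. It would thus be a $t$-point of $T_6$, which the definition of a site excludes. Together with $\{t\}\cup\{s\in\W:s\not\subseteq t\}$, the new model satisfies (i). It also satisfies (ii), because the new points see only types containing $t$, and no member of $\W$ properly contains $t$. We deleted at least four points and added three, contradicting minimality.

\medskip\noindent\emph{Step 2: every type has at most $54n+14$ points in $P$.}
Suppose that $t$ has $\ell>54n+14$ points. Say that a point $y\notin T_{\ell-1}$ \emph{spoils} an index $k\in[8,\ell-7]$ if it sees some but not all of $z_{k-2},\dots,z_{k+2}$. Such a point is either $z_\ell$ or has a type properly contained in $t$.

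If $y=z_\ell$ or the type of $y$ is large, then by Lemma~\ref{lem:ladder}(b) it sees all but at most three $t$-points. But by (a), a point which fails to see one of $z_{k-2},\dots,z_{k+2}$ also fails to see $z_{\ell-3},z_{\ell-2},z_{\ell-1}$. So these points spoil no index.

At most $9n$ points have types which are not large. For such a point $y$ which spoils $k$, let $j$ be the largest index below $\ell$ with $y\le z_j$. Then $j\ge k-2$. Also $j\le k+3$, since $y$ sees all of $T_{j-2}$. So $y$ spoils at most six indices.

There are $\ell-14>54n$ indices, so one is not spoiled, and Lemma~\ref{lem:pump} applies to it. The point it deletes is not minimal, and minimal points remain minimal. We obtain a smaller core, a contradiction. Hence $|P|=O(n^2)$.

\medskip\noindent\emph{Step 3: restoring the missing types.}
Suppose that an upset $V$ of a reduced model contains two minimal points of that model. Then $V$ is not of the form $S(y)$ or $\up y$. So adding new minimal points immediately below distinct upsets of this kind preserves reducedness.

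Let $t\in\W$. Any $m\ge3$ minimal $t$-points have $2^m-m-1\ge m+1$ subsets with at least two elements. Choose $m+1$ of these subsets, and add a $t$-point immediately below the upset generated by each. This gives $m+1$ minimal $t$-points. Starting from (ii), repeat this until there is a \emph{reserve} of at least $2n$ minimal $t$-points outside $P$. This adds $O(n^2)$ points. Since $\W$ is an antichain, it can be done independently for each $t\in\W$.

Now treat the types $s\in\T$ missing from $P$ in order of decreasing cardinality. Choose $t\in\W$ with $s\subsetneq t$. Add a point $x_s$, forcing the variables in $s$, immediately below the upset generated by
\begin{itemize}
\item the points of $P$ whose types properly contain $s$,
\item the points $x_{s'}$ with $s'\supsetneq s$, and
\item two points of the reserve for $t$ which have not been used before.
\end{itemize}
The last two points were still minimal, so the model stays reduced. All types in this upset contain $s$, and every member of $\T$ properly containing $s$ occurs in it. So $x_s$ has type $s$ by Lemma~\ref{lem:types}. The final model has $O(n^3)$ points, and its set of types is $\T$.
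\end{proof}

\section{Equations and Inequations in Finitely Presented Algebras}\label{sec:exist}

Let $\A=\F(\ov c)/\theta$. Let $U$ be the set of points forcing $\theta$ in the universal Kripke model over $\ov c$. We use the following standard facts \cite{Bel,CZ,DJ}. An upset is \emph{definable} if it is the truth set of a formula in $\ov c$.
\begin{enumerate}
\item[(U1)] $U$ is reduced, and has finitely many points of each cone size. Every finite reduced model of $\theta$ over $\ov c$ is isomorphic to an upset of $U$.
\item[(U2)] Let $V\subseteq U$ be a finite upset, and suppose that adding a root of colour $\gamma$ to $V$ gives a model of $\theta$. Then some $x\in U$ of colour $\gamma$ has $S(x)=V$ or $\up x=V$.
\item[(U3)] $\A$ is isomorphic to the algebra of definable upsets of $U$. Every finite upset is definable.
\end{enumerate}

Call a subset of $U$ \emph{constructible} if it is a Boolean combination of definable upsets. Finite sets are constructible. A constructible set $Z$ is a finite union of differences $X\setminus Y$ of definable upsets, and $U\setminus\dn(X\setminus Y)=X\to Y$. So $U\setminus\dn Z$ is definable. It follows that the constructible sets are closed under $\dn$, and that every constructible upset is definable.

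Consider a system
\begin{equation}\label{eq:system}
\alpha(\ov p,\ov c)=\top,\qquad\beta_1(\ov p,\ov c)\ne\top,\quad\dots,\quad\beta_m(\ov p,\ov c)\ne\top.
\end{equation}
Let $\Sigma$ consist of $\ov c,\ov p$ and the subformulas of $\theta,\alpha,\beta_1,\dots,\beta_m$.

\begin{definition}
Let $\T$ be a set of types. A \emph{request} is a pair $(I,\gamma)$ such that $I$ is the intersection of a possibly empty subfamily of $\T$, $\gamma\subseteq I$ is a set of generators, and $\theta\in\ext(I,\gamma)$. We say that $\T$ is \emph{closed} if for every request $(I,\gamma)$ there is a set $v\subseteq I$ of unknowns with $\ext(I,\gamma\cup v)\in\T$.
\end{definition}

Since $\theta$ contains no unknowns, whether $\theta\in\ext(I,\gamma\cup v)$ does not depend on $v$.

\begin{proposition}\label{prop:criterion}
The system \eqref{eq:system} is solvable in $\A$ if and only if there is a finite reduced model of $\theta\wedge\alpha$ in which each $\beta_j$ fails at some point and whose set of types is closed.
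\end{proposition}

\begin{proof}
A solution gives a valuation of $\ov p$ on $U$. Let $\T$ be the set of types occurring in $U$. They all occur in some finite upset, so it suffices to show that $\T$ is closed. Given a request $(I,\gamma)$, choose one point for each type in a family with intersection $I$. Let $V$ be the upset they generate, and take $x$ from (U2). If $S(x)=V$, then $\tp(x)$ has the required form by \eqref{eq:ext}. If $\up x=V$, then $\tp(x)=I$, which has the required form by the remark after Lemma~\ref{lem:types}.

Conversely, let $M$ be such a model, with set of types $\T$. By (U1) we regard it as an upset of $U$. For each request choose a type $G(I,\gamma)=\ext(I,\gamma\cup v)\in\T$. By the same remark we can arrange that
\begin{equation}\label{eq:lazy}
G(t,\,t\cap\ov c)=t\qquad\text{for all }t\in\T.
\end{equation}
We extend the valuation of $\ov p$ from $M$ to $U$ by recursion on cone size, keeping all types in $\T$. For $x\notin M$, put $I(x)=\bigcap_{y>x}\tp(y)$. Since $x$ forces $\theta$, the pair $(I(x),\col(x))$ is a request. Let $x$ force the unknowns in $G(I(x),\col(x))$. The valuation is persistent, and by \eqref{eq:ext}
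\[
\tp(x)=G(I(x),\col(x)).
\]
Thus $\alpha$ holds throughout $U$, and each $\beta_j$ fails somewhere.

It remains to prove that the unknowns have definable values. For this it suffices to show that, for each $t\in\T$, the set of $t$-points is constructible. We use downward induction on $|t|$. Let
\[
D=M\cup\{x\in U:|\tp(x)|>|t|\}.
\]
This is an upset. For each $s$, the set of $s$-points in $D$ is constructible, either by the induction hypothesis or because it is finite. Put $J(x)=\bigcap\{\tp(y):y\in\up x\cap D\}$. By closure under $\dn$, the fibres of $J$ are constructible. So the set $X$ of those $x\notin D$ with the following property is constructible:
\begin{quote}
every $y\in\up x\setminus D$ has colour $t\cap\ov c$, satisfies $J(y)\supseteq t$, and sees a point $z\notin D$ for which $G(J(z),\col(z))$ is defined and equal to $t$.
\end{quote}
We claim that $X$ is the set of $t$-points outside $D$.

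Let $x\notin D$ have type $t$. Every $y\in\up x\setminus D$ has a type containing $t$ and of size at most $|t|$, so it has type $t$. This gives the first two conditions on $y$. For the third, take $z$ maximal in $\up y\setminus D$, and note that $I(z)=J(z)$. So $x\in X$.

Conversely, let $x\in X$. We show by induction on cone size that every $y\in\up x\setminus D$ has type $t$. If $y$ is maximal outside $D$, then the point $z$ must be $y$, and $\tp(y)=G(J(y),\col(y))=t$. Otherwise the induction hypothesis gives $I(y)=J(y)\cap t=t$, and $\tp(y)=t$ by \eqref{eq:lazy}. This proves the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By guessing the truth values of the atomic subformulas, we reduce an existential sentence to a system \eqref{eq:system}. The conditions of Proposition~\ref{prop:criterion} on a finite reduced model depend only on its set of types. By Theorem~\ref{thm:small}, it suffices to guess a model with $O(2^{3|\Sigma|})$ points. Computing its types and checking that it is reduced take exponential time. So does checking closedness, as there are only exponentially many triples $(I,\gamma,v)$. Hence the problem is in NEXPTIME.

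For hardness, we use Ghilardi's theorem that every $\IPC$-unifier of a formula is an instance of a unifier using only the variables of that formula \cite{Ghi}. It implies that a standard rule $\phi/\psi$ in $n$ variables is not admissible iff $\F(n)$ satisfies $\exists\ov p\,(\phi=\top\wedge\psi\ne\top)$. Non-admissibility in $\IPC$ is NEXPTIME-hard by a theorem of Je\v r\'abek \cite{Jer}.
\end{proof}

\section{The Dichotomy for Finitely Presented Algebras}\label{sec:dich}

We keep $\A$ and $U$ as above. There are now no unknowns, and $\Sigma$ consists of $\ov c$ and the subformulas of $\theta$. The set of points of each type is then constructible. Lemma~\ref{lem:types} and (U2) give:
\begin{enumerate}
\item[(U4)] If a finite upset $V\subseteq U_t$ contains a $t$-point and is not a cone, then there is a $t$-point $x_V\in U$ with $S(x_V)=V$.
\end{enumerate}
Call $U$ \emph{wide} if it has three pairwise incomparable points of the same type, and \emph{narrow} otherwise. Since finite upsets are definable, $\A$ validates $bw_m$ iff no cone of $U$ contains an antichain of $m+1$ points \cite{CZ}.

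\begin{lemma}\label{lem:wide}
If $U$ is wide, then $\A$ does not have finite width, and it has an expressive interval.
\end{lemma}

\begin{proof}
Given an antichain of $m\ge3$ points of type $t$, let $Z$ range over its subsets with at least two elements. The points $x_{\up Z}$ form an antichain of $2^m-m-1>m$ points of type $t$. So there are arbitrarily large finite antichains of $t$-points. By (U4) each lies in a cone, so $\A$ does not have finite width.

Fix an antichain $Y$ of $24$ points of type $t$, and put
\begin{align*}
o&=\up Y\setminus Y,\\
d&=\{x\in U:\text{every point of }\up x\setminus o\text{ has type }t\text{ and sees a point of }Y\}.
\end{align*}
These are constructible upsets, so they belong to $\A$, and $o\subseteq d$. Let $Q=d\setminus o$. The map $X\mapsto X\setminus o$ identifies $[o,d]$ with a subalgebra of the algebra of upsets of $Q$, containing all the finite ones. The points of $Y$ are maximal in $Q$.

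Let $Z\subseteq Q$ be finite and nonempty. Either $\up Z$ is a cone with root in $Z$, or $x_{\up Z}$ exists and belongs to $Q$. By Lemma~\ref{lem:roots}, $[o,d]$ is a Visser algebra.

Use $21$ singletons from $Y$ as the nonzero elements of Lemma~\ref{lem:visser}, and call the remaining points $y,w_0,w_1$. For $n\ge2$ define
\[
w_n=x_{V_n},\qquad V_n=\up\{y,w_0,\dots,w_{n-2}\}.
\]
By induction these points are distinct, and the points of $Q$ strictly above $w_n$ are $y,w_0,\dots,w_{n-2}$. The upset $V_n$ is not a cone: it has the minimal points $y,w_0$ if $n=2$, and $w_{n-3},w_{n-2}$ if $n\ge3$.

Given $N$, put $r=\{y,w_0,\dots,w_N\}$, $a=\{y,w_0\}$ and $b=\{y\}$. As in Example~\ref{ex:ladder}, $r\cap b_n=\{y,w_0,\dots,w_{n-1}\}$ for $n\le N$. So \eqref{eq:ladder} holds, and Lemma~\ref{lem:visser} provides the coding.
\end{proof}

\begin{lemma}\label{lem:narrow}
If $U$ is narrow, then $\A$ validates $bw_m$ for $m=2^{|\Sigma|+1}$, and its first-order theory is decidable.
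\end{lemma}

\begin{proof}
An antichain has at most two points of each type, hence at most $m$ points. This proves the first claim.

Let $t$ be a type occurring in $U$. No finite upset $T\subseteq U_t$ has three sites. Indeed, a site $V$ is not a cone, and $x_V\notin T$, so three sites would give three incomparable $t$-points.

Let $x$ be maximal among the $t$-points. If $x$ failed to see three points of $U_t^+$, then by $(*)$ the upset generated by these and $x$ would have three sites. Hence $U_t^+$ is finite.

If there are infinitely many $t$-points, use (U1) to list them as $z_1,z_2,\dots$ by nondecreasing cone size. Applying Lemma~\ref{lem:ladder} to the finite models $T_\ell$ gives
\[
S(z_j)=U_t^+\cup\{z_1,\dots,z_{j-2}\}\qquad\text{for all }j\ge6.
\]
So $U$ consists of a finite upset together with finitely many sequences $(z_j)_{j\ge6}$, ordered as displayed. In particular, the poset $U$ is first-order interpretable in $(\mathbb N,<)$.

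For each type $t$, an upset of $U$ contains either finitely many $t$-points or all of them. So every upset is constructible, and $\A$ is the algebra of all upsets of $U$. The complement of an upset is the downset generated by its maximal points, of which there are at most $m$. Representing upsets by these tuples of points interprets the order of $\A$ in $(\mathbb N,<)$. The Heyting operations are definable from the order, and the theory of $(\mathbb N,<)$ is decidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the two lemmas, $\A$ has finite width iff $U$ is narrow, iff $\A$ validates $bw_m$ for $m=2^{|\Sigma|+1}$. The last condition is a universal sentence, so it is decidable by Theorem~\ref{thm:B}. Lemma~\ref{lem:narrow} gives the first case.

A sentence $\forall\ov q\,\exists\ov p\,\Phi$ holds in $\A$ iff $\exists\ov p\,\Phi(\ov p,\ov\xi)$ holds for every tuple $\ov\xi$ of formulas in $\ov c$. So the $\forall\exists$-theory is $\Pi^0_1$, again by Theorem~\ref{thm:B}. Lemma~\ref{lem:wide} and Corollary~\ref{cor:key} now give the second case.
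\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The algebras $\F(0)$ and $\F(1)$ have finite width. For $2\le\kappa<\omega$, take $\theta=\top$ and three maximal points of distinct nonempty colours. Each is the sole strict successor of a point of empty colour, and these three points show that $U$ is wide. Now apply Theorems~\ref{thm:B} and~\ref{thm:C}. For $\kappa=\omega$, apply Rybakov's theorem and Theorem~\ref{thm:A}.
\end{proof}

\section{Conclusions and Further Work}\label{sec:concl}

The decidability of admissible $\Pi_2$-rules in intuitionistic logic depends on their particular shape, and is lost when one equation constrains the bound variables. One quantifier level lower, decidability holds for every finite presentation.

Several questions are not settled here. Our sentences use negation essentially, so they say nothing about the positive theory of free algebras, or about ordinary $\Pi_2$-rules in $\mathsf{S4}$; both problems are raised in \cite{AG}. We also do not know whether long ladders can be dropped from Theorem~\ref{thm:A}. The coding of Lemma~\ref{lem:dp} needs only the disjunction property, and ladders serve only to provide numerals.

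Finally, one may look for versions of Theorems~\ref{thm:B} and~\ref{thm:C} for finitely presented $\mathsf{K4}$- and $\mathsf{S4}$-algebras, where the analysis of sites must allow for clusters. No version of Theorem~\ref{thm:B} holds for all modal algebras. Unifiability in $\mathsf K$ is an existential statement about the initial modal algebra, and Pawlowski has recently shown it to be undecidable \cite{Paw}.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:pump}}

Write $P'$ for the new structure and $Z=\{z_{k-2},\dots,z_{k+2}\}$. We have $S(z_{k+1})=T_{k-1}$, and $z_{k-1}$ is minimal in $T_{k-1}$. So the deleted relation is a covering relation, and $P'$ is a poset with a persistent valuation.

A point which loses a strict successor loses only a $t$-point, and it still has $z_{k-2}$ as a strict successor. By \eqref{eq:ext} and induction on cone size, all types are unchanged.

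Say that $w\notin\{x,y\}$ \emph{separates} $x$ and $y$ if exactly one of them sees $w$. Two distinct points have no separator precisely when $S(x)=S(y)$, $S(x)=\up y$ or $S(y)=\up x$. So we must show that any two distinct points $x,y\in P'$ of the same colour have a separator in $P'$.

By (a), the upset $T_{\ell-1}\setminus\{z_k\}$ of $P'$ is isomorphic to the upset $T_{\ell-2}$ of $P$. The isomorphism sends $z_j$ to $z_{j-1}$ for $j>k$ and fixes the other points. This upset is therefore reduced, and we may assume that $y\notin T_{\ell-1}$.

Let $w$ separate $x$ and $y$ in $P$. It still does so in $P'$ unless $w=z_k$ or $(x,w)=(z_{k+1},z_{k-1})$. In these cases $w\in Z$, and there are two possibilities.
\begin{itemize}
\item The point $y$ sees no point of $Z$. Then $x<w$ in $P$. Since $z_k$ and $z_{k+1}$ both see $z_{k-2}$, we get $x<z_{k-2}$. So $z_{k-2}$ separates $x$ and $y$ in $P'$.
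\item The point $y$ sees all of $Z$. Then $x$ does not see $w$ in $P$, which forces $w=z_k$. Since $z_{k+2}<z_k$, the point $x$ does not see $z_{k+2}$. So $z_{k+2}$ separates $x$ and $y$ in $P'$.
\end{itemize}
Hence $P'$ is reduced. \qed

\end{document}
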